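\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\TCH}{{\rm TCH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\ray}[1]{\langle #1\rangle}

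\begin{document}
\title[Multivariate additive higher Chow groups]{A decomposition theorem for multivariate additive higher Chow groups of affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multivariate additive higher Chow groups of a regular affine scheme essentially of finite type over any field are direct sums of univariate additive higher Chow groups, indexed by primitive lattice vectors. This holds integrally, in all degrees and for every modulus. We use it to compute these groups in the Milnor range in terms of big de Rham-Witt forms, and to prove that they vanish when the modulus is reduced. We also prove Galois descent for finite groups of any order.
\end{abstract}

\maketitle

\section{Introduction}
Additive higher Chow groups were introduced by Bloch and Esnault \cite{BE} as a cycle-theoretic counterpart of the relative $K$-groups of truncated polynomial algebras. Put $X[r]=X\times\A^r$ and $D_{\un m}=\{t_1^{m_1}\cdots t_r^{m_r}=0\}$, where all $m_i\ge1$. The higher Chow groups with modulus $\CH^q(X[r]|D_{\un m},n)$ of \cite{BS} are called the \emph{multivariate additive higher Chow groups} of $X$. The case $r=1$ gives the additive higher Chow groups
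\[
\TCH^q(X,n+1;m-1)=\CH^q(X[1]|D_m,n).
\]

Krishna and Park \cite{KP} studied these groups for smooth affine $X$ over a perfect field of characteristic $\ne2$, using the moving lemma of Kai \cite{Kai}. They showed that the univariate groups form a Witt-complex. Their Theorems 1.3 and 1.4 state that the multivariate groups form a differential graded module over the univariate ones, and that they satisfy descent for free actions of finite groups of order prime to the characteristic. In \cite{KPw} they identified the univariate groups of regular semi-local rings in the Milnor range $n=q-1$ with big de Rham-Witt forms, over any field. This extended a theorem of R\"ulling \cite{R}.

Much less is known for $r\ge2$. The groups of $0$-cycles over a field vanish by \cite{KPv}, and R\"ulling and Saito \cite{RS} proved related vanishing results for Nisnevich hypercohomology. Miyazaki \cite{Miy} constructed an action of the Witt vectors of the base field on the non-homotopy invariant part of higher Chow groups with modulus.

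In this paper, we determine the multivariate groups completely in terms of the univariate ones. For each primitive vector $\alpha\in\Z_{>0}^r$, choose a basis $\alpha,\beta_1,\dots,\beta_{r-1}$ of $\Z^r$, and put
\[
m(\alpha)=\max_{1\le i\le r}\lceil m_i/\alpha_i\rceil .
\]
We regard the monomial $t^\alpha$ as a flat morphism $X[r]\to X[1]$. For a unit $u$, we write $Z\cdot\{u\}$ for the graph of $u$ over a cycle $Z$, placed in a new cube coordinate.

\begin{thm}\label{thm:main}
Let $X=\Spec(R)$ be regular and essentially of finite type over a field. For all $q,n\ge0$ and all $\un m$, the maps $Z\mapsto (t^\alpha)^*(Z)\cdot\prod_{j\in J}\{t^{\beta_j}\}$ induce an isomorphism
\[
\bigoplus_{\alpha}\ \bigoplus_{J\subset\{1,\dots,r-1\}}
\CH^{q-|J|}\bigl(X[1]|D_{m(\alpha)},n-|J|\bigr)
\xrightarrow{\ \simeq\ }\CH^q(X[r]|D_{\un m},n),
\]
where $\alpha$ runs over the primitive vectors in $\Z^r_{>0}$.
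\end{thm}

Note that $m(\alpha)\le\max m_i$. So, under the hypotheses of \cite{KP}, the restriction maps turn the multivariate groups into a differential graded module over $\TCH(X;\max m_i-1)$, summand by summand. The module structure asserted in \cite[Theorem 1.3]{KP} is over $\TCH(X;\sum m_i-1)$ and is given by a Pontryagin product. We shall see in Remark \ref{remk:Pont} that this product is not well defined in general when $r\ge2$.

\begin{cor}\label{cor:main}
Let $X=\Spec(R)$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item For all $n\ge0$, there is an isomorphism
\[
\CH^{n+1}(X[r]|D_{\un m},n)\simeq\bigoplus_\alpha\bigoplus_{j=0}^{r-1}
\bigl(\W_{m(\alpha)-1}\Omega^{n-j}_R\bigr)^{\oplus\binom{r-1}{j}}.
\]
\item $\CH^q(X[r]|D_{(1,\dots,1)},n)=0$ for all $q$ and $n$.
\item If $R$ is a field, then $\CH^q(X[r]|D_{\un m},n)=0$ for $q\ge n+2$.
\end{enumerate}
\end{cor}

Part (2) contains the vanishing of $\CH^q(\A^2|D_{(1,1)},n)$ for $n<2q-1$, which was guessed in the introduction of \cite{KPv}; see also Remark \ref{remk:codim1}. The case $q=n+r$, $r\ge 2$ of part (3) is the vanishing theorem for $0$-cycles mentioned above. For affine schemes, we can also remove the hypotheses on the field and on the order of the group from \cite[Theorem 1.4]{KP}.

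\begin{thm}\label{thm:descent}
Let $X$ be as in Theorem \ref{thm:main} and let $f:X'\to X$ be a finite \'etale Galois cover with group $G$. Then $f^*$ induces an isomorphism
\[
\CH^q(X[r]|D_{\un m},n)\xrightarrow{\simeq}{\rm H}^0(G,\CH^q(X'[r]|D_{\un m},n)),
\]
and ${\rm H}^i(G,\CH^q(X'[r]|D_{\un m},n))=0$ for $i>0$.
\end{thm}

We do not treat projective $X$, and we do not compute the univariate groups outside the Milnor range.

Theorem \ref{thm:main} is a cycle-theoretic analogue of the decomposition of the $K$-theory of Laurent polynomial rings into Nil groups indexed by rays. This was deduced by Davis \cite{Davis} from a theorem of Quinn; see also \cite{HW}. Our induction over finite subgroups of a torus is modeled on the method of Farrell and Hsiang \cite{FH}.

The proof is organized as follows. In \S\ref{sec:def}, we express the modulus condition by a convex cone of exponents. In \S\ref{sec:loc}, we identify the cycle complex with a complex built from motivic cohomology with supports. In \S\ref{sec:Witt} and \S\ref{sec:isog}, Witt vectors and isogenies reduce the problem to small neighborhoods of a single ray. These are treated in \S\ref{sec:simp}, at the cost of changing the modulus by a bounded factor. In \S\ref{sec:dec}, we remove this factor by using some of the cube coordinates as additional variables.

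\bigskip

\textbf{Conventions.} We write $\F$ for the prime field and $p\ge1$ for its exponential characteristic. Complexes are graded homologically, and total complexes are formed with direct sums. For a cubical object, $\Tot$ is taken modulo degenerate elements. Recall that these form a natural direct summand. We put $\W_0=0$.

A regular ring essentially of finite type over a field is a filtered colimit of smooth $\F$-algebras with flat transition maps (\emph{cf.} \cite[\S2]{KPw}). Cycle complexes commute with such colimits, and Galois covers descend to a finite stage. So we assume from now on that $X=\Spec(R)$ is smooth of finite type over $\F$, unless said otherwise.

\section{Cycles with modulus and convex cones}\label{sec:def}

We use the model $\square=\A^1$ with faces $0$ and $1$. Then $Z\cdot\{u\}$ is given by the equation $y=1/(1-u)$. An integral closed subscheme $Z\subset X[r]\times\square^n$ has \emph{modulus} $D_{\un m}$ if $D_{\un m}\le\sum_i\{y_i=\infty\}$ on the normalization of its closure in $X[r]\times(\mathbb P^1)^n$. The complex $z^q(X[r]|D_{\un m},\bullet)$ is generated by the subschemes of codimension $q$ which have this property and meet all faces properly.

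\subsection{Gauged cones}
Let $\Lambda$ be a lattice, and let $T=\Spec(\F[\Lambda])$ be the torus with characters $t^\beta$, $\beta\in\Lambda$. Put $V_a=X\times T\times\square^a$. We identify integral linear forms on $\Lambda$ with cocharacters of $T$.

\begin{defn}
A \emph{cone} is a subset $C\subset\Lambda_\Q\setminus\{0\}$, possibly empty, which is stable under addition and under multiplication by $\Q_{>0}$. A \emph{gauge} on $C$ is a function $\psi:C\to\Q_{>0}$ which is homogeneous of degree one and satisfies $\psi(\beta+\beta')\ge\psi(\beta)+\psi(\beta')$. We put
\[
C_a=\{(\beta,b)\in C\times\Q^a\ |\ 0\le b_i\le\psi(\beta)\text{ for all }i\}.
\]
This is a cone, with the gauge $\psi(\beta,b):=\psi(\beta)$. We write $\ray\rho=\Q_{>0}\,\rho$.

For a cone $\Gamma\subset\Lambda_\Q\times\Q^a_{\ge0}$, let $S(\Gamma)$ be the multiplicative set of functions $1+\sum r_{\beta,b}t^\beta y^b$ on $V_a$, with $r_{\beta,b}\in R$ and $(\beta,b)\in\Gamma$. Let $z^q(C,\psi)$ be the subcomplex of Bloch's complex $z^q(X\times T,\bullet)$ which consists, in degree $a$, of the cycles supported on $\{g=0\}$ for some $g\in S(C_a)$.
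\end{defn}

This complex increases with $C$ and with $\psi$. It is the filtered colimit of the complexes of the finitely generated subcones of $C$. The same will hold for the other complexes attached to $(C,\psi)$ below.

\begin{lem}\label{lem:modulus}
Let $\Lambda=\Z^r$, $C=\Q^r_{>0}$ and $\psi_{\un m}(\beta)=\min_i\beta_i/m_i$. Then $z^q(X[r]|D_{\un m},\bullet)=z^q(C,\psi_{\un m})$.
\end{lem}

\begin{proof}
Let $f=t_1^{m_1}\cdots t_r^{m_r}$, and let $y^I=\prod_{i\in I}y_i$ for $I\subset\{1,\dots,a\}$. Let $A\subset R[t,y]$ be the $R[t]$-algebra generated by the elements $fy^I$, and let $J\subset A$ be the ideal which they generate.

By the valuative criterion, an integral subscheme $Z$ has modulus $D_{\un m}$ if and only if $v(f)\le\sum_i\max(0,-v(y_i))$ for every valuation $v$ of its function field which is non-negative on $R[t]$. This says that no such valuation is positive on all the $fy^I$. Equivalently, $J$ generates the unit ideal in the image of $A$ in $\mathcal O(Z)$, that is, some element of $1+J$ vanishes on $Z$.

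We have $1+J\subset S(C_a)$. Conversely, if $1-h\in S(C_a)$, then $h^N\in J$ for some $N$, and $1-h$ divides $1-h^N$. Finally, the zero locus of an element of $S(C_a)$ does not meet $D_{\un m}$.
\end{proof}

\subsection{Motivic cohomology with supports}\label{sec:E}
Let $E_q$ be a complex of presheaves with transfers on smooth $\F$-schemes which computes $R\Gamma_{\rm Nis}(-,\Z(q))[2q]$, as in \cite{MVW}. We put $E_q=0$ for $q<0$, and we extend $E_q$ to ind-smooth algebras by filtered colimits. We use the following facts.
\begin{enumerate}
\item[(E1)] $E_q$ is homotopy invariant and satisfies Zariski descent. We have ${\rm H}_n(E_q(V))=\CH^q(V,n)$, and $E_q(V\times\G_m)\simeq E_q(V)\oplus E_{q-1}(V)[1]$ naturally in $V$.
\item[(E2)] If $x:V\to\A^1$ is smooth, there is a Gysin triangle $E_{q-1}(\{x=0\})\to E_q(V)\to E_q(V[1/x])$. Through deformation to the normal cone, it is functorial in $V$ over $\A^1$.
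\item[(E3)] $E_q\otimes\Q$ is a direct summand of rational $K$-theory, as a presheaf of spectra (\cite[\S5.3]{Riou}, \cite[\S16.1]{CD}).
\item[(E4)] If $p>1$ and $A$ is ind-smooth and local, then $E_q(A)\otimes^L\F_p$ is concentrated in degree $q$. Its homology there is
\[
\nu(A)=\ker\bigl({\rm C}^{-1}-1:\Omega^q_A\to\Omega^q_A/d\Omega_A^{q-1}\bigr),
\]
where ${\rm C}^{-1}$ is the inverse Cartier operator. This group is generated by the forms $d\log u_1\wedge\dots\wedge d\log u_q$ with $u_i\in A^\times$ (\cite[\S8]{GL}, \cite[Theorem 1.2]{Mor}).
\end{enumerate}

\begin{defn}
Let $G(\Gamma)$ be the homotopy fiber of $E_q(V_a)\to E_q(S(\Gamma)^{-1}V_a)$, and put
\[
M(C,\psi)=\Tot\bigl(a\mapsto G(C_a)\bigr).
\]
For a subcone $C'\subset C$, let $M(C/C',\psi)$ be the mapping cone of $M(C',\psi)\to M(C,\psi)$. Let $Q(C,\psi)$ be the mapping cone of
\begin{equation}\label{eqn:Q}
\bigoplus_{\rho\in C\text{ primitive}}M(\ray\rho,\psi)\to M(C,\psi).
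\end{equation}
\end{defn}

We suppress $q$ from the notation. All these complexes have their homology in degrees $\ge-1$.

Finite correspondences act on them as follows. Let $W$ be finite and locally free over $X\times T$, with a second $X$-morphism $\varphi:W\to X\times T$. For a function $g$ on $V_a$, let $\Nm(g)$ be the norm of $\varphi^*g$. Then $W$ gives a finite correspondence from $V_a[1/\Nm(g)]$ to $V_a[1/g]$. So if $\Nm$ maps $S(C_a)$ into $S(C'_a)$ for all $a$, then $W$ induces a map $M(C,\psi)\to M(C',\psi')$. In the same way, suppose $W$ is finite and locally free over $X\times T\times\square$ and $\Nm$ maps $S(C_a)$ into $S(C'_{a+1})$. Then $W$ induces a homotopy between the maps given by its two faces.

\begin{lem}\label{lem:bicube}
Let $B_{a,b}$ be a bicubical complex of cycles or cochains on $V_a\times\square^b$, and let $y'_1,\dots,y'_b$ be the coordinates of $\square^b$. Suppose that the substitution $y_1'\mapsto y_{a+1}y_1'$ induces maps $B_{a,b}\to B_{a+1,b}$ for $b\ge1$. Then $\Tot B_{\bullet,0}\to\Tot B_{\bullet,\bullet}$ is a quasi-isomorphism.
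\end{lem}

\begin{proof}
The face $y_{a+1}=1$ of the substitution is the identity, and the face $y_{a+1}=0$ is degenerate. So, up to sign, it is a contraction of the nondegenerate part of $\Tot B_{\bullet,b}$ for each $b\ge1$.
\end{proof}

\section{Localization theorem}\label{sec:loc}

Fix a gauged cone $(C,\psi)$. The goal of this section is the following comparison.

\begin{thm}\label{thm:compare}
There is a zigzag of quasi-isomorphisms $z^q(C,\psi)\simeq M(C,\psi)$. It is compatible with enlarging $C$ and $\psi$, and with flat pull-back in $X$.
\end{thm}

Call a closed subset of an open subscheme of $V_n$ \emph{good} if it meets every face, including $V_n$, in codimension $\ge q$. Let $z_\loc(n)$ be the colimit, over $g\in S(C_n)$, of the groups of codimension $q$ cycles on $V_n[1/g]$ with good support. We obtain an exact sequence of complexes
\begin{equation}\label{eqn:loc}
0\to z^q(C,\psi)\to z^q(X\times T,\bullet)\to z_\loc\to\sK\to0.
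\end{equation}

The next proof follows the subdivision method of Bloch \cite{Bl} and Levine \cite{LeL}; see \cite{Park} for its cubical form. Subdivision raises the degree of $g$ in the cube coordinates. We compensate for this by extracting roots.

\begin{prop}\label{prop:loc}
The complex $\sK$ is acyclic.
\end{prop}

\begin{proof}
The terms of \eqref{eqn:loc} come from extended cubical groups. So by \cite[Lemma 1.6]{LeS}, a class in ${\rm H}_n(\sK)$ is represented by a cycle $Z$ on $V_n[1/g]$ whose codimension one faces all vanish in $\sK$. After replacing $g$ by a multiple, the support of each of these faces has good closure.

\textbf{Step 1.} Let $F\subset\square^n$ be the face $\{y_i=\epsilon_i,\ i\in I\}$, and write $I=I(F)$. We regard the $y_i-\epsilon_i$ as toric coordinates on $\A^I$. By \cite[Theorem 2.1.2]{Bl} (see also \cite{LeL}), there is a toric modification $Y_F\to\A^I$ with the following property. The strict transform $Z_F\subset X\times T\times Y_F\times\A^{I^c}$ of the closure of $|Z|$ meets the preimage of every orbit of $Y_F$ in codimension $\ge q$.

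This property persists under further toric modifications, because orbits map flatly onto orbits. So we may assume that all the $Y_F$ are given by the restrictions of one simplicial fan $\Phi$ with support $\Q^n_{\ge0}$.

Let $\sC$ be the free abelian group on the pairs $(F,\kappa)$, where $\kappa=(\kappa_1,\dots,\kappa_k)$, $k\ge0$, is a sequence of primitive ray generators of a single cone of $\Phi$ contained in $\Q^{I(F)}$. We give $(F,\kappa)$ the degree $\dim F+k$ and put
\[
\partial(F,\kappa)=(\partial F,\kappa)+(-1)^{\dim F}(F,\partial\kappa),
\]
where $\partial\kappa$ is the alternating sum of the sequences obtained by omitting one entry. If $F$ is a proper face, the sequences $\kappa$ form the augmented ordered chain complex of a triangulated simplex, which is acyclic. So the pairs with $F$ proper span an acyclic subcomplex. The only other pair is $(\square^n,\emptyset)$. Hence there is an $n$-cycle $\sigma=\sum n_{F,\kappa}(F,\kappa)$ in which $(\square^n,\emptyset)$ has coefficient $1$.

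\textbf{Step 2.} Let $\ell$ be a prime not dividing $p$. Let $N$ be a power of $\ell$ which bounds the sum of the coordinates of $\mathbf 1=(1,\dots,1)$ and of every ray generator of $\Phi$. Let $c\in\G_m^n$ be a general closed point whose degree is a power of $\ell$. Such points exist in every dense open subset.

Pull back $Z$ along the flat map $\A^n\times\A^n_{\F(c)}\to\square^n$ given by $y_i=z_i+c_ix_i$. Then push it forward along the finite map to $\A^n\times\A^n$ given by $(z,x)\mapsto(z,s)$, $s_i=x_i^N$. This gives a cycle $\widetilde Z$, defined away from the zeros of the norm of $g$. Let $F$ be a face, and let $\kappa$ be a sequence of $k$ vectors, each a ray generator or $\mathbf 1$. We define $Z(F,\kappa)$ to be the pull-back of $\widetilde Z$ along
\[
F\times\square^k\to\A^n\times\A^n,\qquad (z,w)\mapsto(z,w^\kappa),\quad (w^\kappa)_i=\prod_jw_j^{\kappa_{ji}}.
\]
Write $w_j=\omega_j^N$. Over $\ov\F$, the support of $Z(F,\kappa)$ is covered by the preimages of $|Z|$ under the maps
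\begin{equation}\label{eqn:subdiv}
y_i=z_i+\zeta_ic_i(\omega^\kappa)_i,\qquad\zeta_i^N=1.
\end{equation}
We need only finitely many pairs $(F,\kappa)$. For these, we claim:
\begin{enumerate}
\item[(i)] $Z(F,\kappa)$ is defined and lies in $z_\loc$.
\item[(ii)] A face of $Z(F,\kappa)$ on which $s_i=0$ and $z_i=\epsilon$, for some $i$ and some $\epsilon\in\{0,1\}$, is zero in $\sK$.
\item[(iii)] If $(F,\kappa)\in\sC$, then $Z(F,\kappa)$ is zero in $\sK$.
\end{enumerate}

Consider the interior of a face of $F\times\square^k$. On it, each $y_i$ in \eqref{eqn:subdiv} either equals $z_i$ or contains $c_i$ with an invertible coefficient. So, as $c$ varies, \eqref{eqn:subdiv} is a smooth map to a face of $\square^n$. Hence the preimage of a good set is good for general $c$. Moreover, after the substitution \eqref{eqn:subdiv}, the coefficient of $t^\beta$ in $g$ has degree $\le\psi(\beta)$ in each $z_i$ and degree $\le N\psi(\beta)$ in each $\omega_j$. So the norm of $g$ pulls back to an element of $S(C_{\dim F+k})$. This proves (i).

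The restriction of $\widetilde Z$ to $\{s_i=0,\ z_i=\epsilon\}$ is $N$ times the cycle obtained from $\partial_i^\epsilon Z$ by the same construction. So (ii) follows by applying the previous argument to the closure of $|\partial_i^\epsilon Z|$, which is good.

If $(F,\kappa)\in\sC$, then \eqref{eqn:subdiv} lifts to $Y_F\times\A^{I^c}$. The interior of each face maps into one orbit of $\G_m^I\times\G_a^{I^c}$, and varying $c$ moves the map by this group. So the preimage of $Z_F$ is good for general $c$. It is closed, and by (i) it covers the generic points of $Z(F,\kappa)$. This proves (iii).

\textbf{Step 3.} We compute the boundary of $\sum n_{F,\kappa}Z(F,(\kappa,\mathbf 1))$ in $\sK$. The faces of $F$ and the faces $w_j=1$ with $j\le k$ cancel, because $\partial\sigma=0$. The faces $w_j=0$ with $j\le k$ vanish by (ii), and the faces $w_{k+1}=1$ vanish by (iii). The face $w_{k+1}=0$ vanishes by (ii) if $F$ is proper, and it equals $N^n\deg(c)Z$ if $F=\square^n$. So the class of $Z$ is killed by a power of $\ell$. Using two different primes $\ell$, we conclude that it is zero.
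\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Let $B'_{a,b}$ be the group of codimension $q$ cycles on $V_a\times\square^b$ which meet all faces of $\square^{a+b}$ properly. Let $B_{a,b}$ be the colimit of the same groups for $V_a[1/g]\times\square^b$, where $g\in S(C_a)$. By Proposition \ref{prop:loc} and Lemma \ref{lem:bicube}, $z^q(C,\psi)$ is quasi-isomorphic to the homotopy fiber of $\Tot B'\to\Tot B$.

The row $B'_{a,\bullet}$ is the subcomplex of $z^q(V_a,\bullet)$ of cycles in good position with respect to the faces of $V_a$. The row $B_{a,\bullet}$ has the same description for $S(C_a)^{-1}V_a$. By the moving lemma for smooth affine schemes (see \cite[\S1]{KL}), these subcomplexes are quasi-isomorphic to the full cycle complexes.

The comparison of the cycle complex with $E_q$ is given in \cite[Theorem 4.7]{LeK} and \cite[Lecture 19]{MVW}. It consists of inclusions of cycle complexes, flat pull-back to $-\times\A^q$, and passage to hypercohomology. The equidimensional cycles which occur there are in good position with respect to every subvariety. So the comparison applies to our subcomplexes, and it commutes with restriction to faces and with flat pull-back. This identifies the rows of the homotopy fiber with the complexes $G(C_a)$.
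\end{proof}

\begin{cor}\label{cor:symbol}
Let $\Lambda=\Lambda_1\oplus\Z\beta$ and $C\subset\Lambda_{1,\Q}$. Indicate the lattice by a subscript. Then flat pull-back and multiplication by $\{t^\beta\}$ give a quasi-isomorphism
\[
z^q_{\Lambda_1}(C,\psi)\oplus z^{q-1}_{\Lambda_1}(C,\psi)[1]\to z^q_\Lambda(C,\psi).
\]
\end{cor}

\begin{proof}
The same formula defines maps on $B$ and $B'$, where $\{t^\beta\}$ is placed in the last coordinate. These are quasi-isomorphisms on each row by (E1). They are compatible with the maps $\Tot B\to z_\loc$ and $\Tot B'\to z^q(X\times T,\bullet)$ given by $\square^a\times\square^b=\square^{a+b}$. The latter are left inverse to the quasi-isomorphisms of Lemma \ref{lem:bicube}. We conclude by Proposition \ref{prop:loc}.
\end{proof}

\section{The Witt-module structure}\label{sec:Witt}

In this section, we construct an action of the big Witt vectors. It is the analogue of the action on the $K$-theory of graded rings \cite{We}, and its localization property is the analogue of a theorem of Vorst \cite{Vo}. We identify $\W_{N-1}(R)$ with $(1+xR[x])/(x^N)$, so that the Teichm\"uller lift $[f]$ is $1-fx$.

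\begin{prop}\label{prop:Witt}
Let $\lambda\ne0$ be an integral linear form which is non-negative on $C$. Put $C^\lambda=C\cap\ker\lambda$ and $H(R)={\rm H}_*(M(C/C^\lambda,\psi))$.
\begin{enumerate}
\item If $\lambda\le N\psi$ on $C$, then $H(R)$ is naturally a $\W_{N-1}(R)$-module. The sum of the translations by $\lambda(\zeta)$, $\zeta^N=1$, acts on it by zero.
\item In general, $H(R)$ is a $\W(R)$-module which is a filtered colimit of modules as in $(1)$.
\item If $\lambda>0$ on $C$, then $H(R[1/f])=H(R)[1/[f]]$ for $f\in R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ov T=\Spec(\F[t^\beta\,|\,\lambda(\beta)\ge0])$. It is the product of $\A^1$ and a torus, and the action of $\G_m$ through $\lambda$ extends to an action of the monoid $\A^1$ on $\ov T$. On $\ov T\setminus T$, each $g\in S(C_a)$ agrees with $g(\lambda(0)t,y)\in S(C^\lambda_a)$. So, by excision, $M(C/C^\lambda,\psi)$ may be computed with $\ov T$ in place of $T$.

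A monic polynomial $P\in R[u]$ with roots $u_i$ defines the correspondence $t\mapsto\sum_i\lambda(u_i)t$ on $X\times\ov T$. Here $\Nm(g)=\prod_ig(\lambda(u_i)t,y)$, so $P$ acts on $H(R)$. The product of polynomials corresponds to the sum of operators. Composition of operators corresponds to multiplying the roots pairwise. The polynomial $u-1$ acts by the identity. The polynomial $u$ acts by zero, because it maps $M(C,\psi)$ into $M(C^\lambda,\psi)$.

Let $P$ and $P'$ be monic of degree $e$, with $\deg(P-P')\le e-N$. Consider the correspondence given by $(1-y_{a+1})P+y_{a+1}P'$. The coefficient of $t^\beta$ in $\Nm(g)$ is a symmetric polynomial of degree $\lambda(\beta)$ in the roots. So its degree in $y_{a+1}$ is at most $\lambda(\beta)/N\le\psi(\beta)$, and we obtain a homotopy. Thus the action of $P$ depends only on $\prod(1-u_ix)$ modulo $x^N$. This proves (1), whose last assertion is the case $P=u^N-1$. Part (2) follows, because a suitable $N$ exists for every finitely generated subcone.

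For (3), define $G'$ like $G(C_a)$ on $\ov T$, but using only those $g$ whose non-constant coefficients are divisible by $f$. The operator $[f]$ is the pull-back by $t\mapsto\lambda(f)t$, and it maps $G(C_a)$ into $G'$. So $G(C_a)$ and $G'$ agree after inverting $[f]$. By excision, $G'$ may be computed over $R[1/f]$. There, $t\mapsto\lambda(f)t$ is an automorphism, and a high power of it carries any element of $S(C_a)$ over $R[1/f]$ to one of the functions allowed in $G'$. This proves (3).
\end{proof}

The case $N=1$ gives the following.

\begin{cor}\label{cor:contract}
If some integral linear form $\lambda$ satisfies $0<\lambda\le\psi$ on $C$, then $M(C,\psi)$ is acyclic. In particular, $M(\ray\rho,\psi)$ is acyclic if $\rho$ is primitive and $\psi(\rho)\ge1$.
\end{cor}

\section{On isogenies of the torus}\label{sec:isog}

In this section and the next, \emph{$R$ is a local ring of a smooth $\F$-algebra, and $E_q$ is replaced by $E_q\otimes^L\F$}.

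\subsection{Stalks}
Let $L\subset\Lambda$ be a sublattice of finite index prime to $p$. Let $T_L\subset T$ be the finite subgroup on which $L$ is trivial, and let $e_L=[T_L]/[\Lambda:L]$. These are idempotents in the convolution algebra of $0$-cycles on $T$ with coefficients in $\F$, and $e_Le_{L'}=e_{L\cap L'}$. They act by translation on the complexes $M$ and $Q$.

Let $\rho\in\Lambda$ be primitive. For a module $H$ over these idempotents, we define its \emph{stalk} at $\rho$ to be
\[
H_\rho=H\Big/\bigcup_N\ker(e_{\Z\rho+N\Lambda}),
\]
where $N$ runs over the integers prime to $p$. This is an exact functor of $H$.

\begin{lem}\label{lem:face}
If $\lambda\ge0$ on $C$ and $\lambda(\rho)=0$, then ${\rm H}_*(M(C/C^\lambda,\psi))_\rho=0$. If $\pm\rho\notin C$, then ${\rm H}_*(M(C,\psi))_\rho=0$.
\end{lem}

\begin{proof}
We may assume that $C$ is finitely generated. The first assertion follows from Proposition \ref{prop:Witt}(1) for large $N$, because $\lambda(\mu_N)\subset T_{\Z\rho+N\Lambda}$. If $\pm\rho\notin C$, we can choose $\lambda$ with $\lambda(\rho)=0$ and $\lambda>0$ on $C$.
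\end{proof}

It follows that ${\rm H}_*(Q(C,\psi))_\rho$ is ${\rm H}_*(M(C/\ray\rho,\psi))_\rho$ if $\rho\in C$, and is zero if $\pm\rho\notin C$.

\begin{prop}\label{prop:stalks}
The natural map
\[
{\rm H}_*(Q(C,\psi))\to\prod_{\rho\in C\text{ primitive}}{\rm H}_*(M(C/\ray\rho,\psi))_\rho
\]
is injective.
\end{prop}

\begin{proof}
Let $\xi\ne0$ be a class. It comes from a finitely generated subcone $P\subset C$. In the algebra generated by the $e_L$, choose a maximal ideal containing the annihilator of $\xi$. Let $\sL$ be the set of those $L$ for which $e_L$ is not in this ideal. Then $\sL$ is closed under finite intersections, and $e_L\xi\ne0$ for $L\in\sL$.

For $N$ prime to $p$, we have $\prod_{\beta\in\Lambda/N}(1-e_{\Z\beta+N\Lambda})=0$, as one sees by evaluating on the characters of $T_{N\Lambda}$. So $\sL$ contains a lattice of the form $\Z\beta+N\Lambda$ for each such $N$.

Suppose that $\bigcap_{L\in\sL}L=0$. By Pontryagin duality, the union of the dual lattices $L^\vee$ is then dense in ${\rm Hom}(\Lambda,\mathbb R)$. So there are $L\in\sL$ and $\gamma\in L^\vee$ with $0<\gamma<\psi$ on the generators of $P$, hence on $P$. Put $N=[\Lambda:L]$ and $\lambda=N\gamma$. Then $\lambda(\mu_N)\subset T_L$. By Proposition \ref{prop:Witt}(1), $e_L$ kills the homology of both terms of \eqref{eqn:Q} for $P$. Being idempotent, it kills $\xi$, which is a contradiction.

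So all $L\in\sL$ contain $j\rho$, for some $j\ge1$ and some primitive $\rho$. Let $j'$ be the prime-to-$p$ part of $j$. Given $N$, choose $L=\Z\beta+j'N\Lambda$ in $\sL$. Write $\beta=b\rho+\beta'$, with $\beta'$ in a fixed complement of $\Z\rho$. For some integer $c$, we have $j\rho\equiv c\beta$ modulo $j'N$. Then $j\beta'\equiv bc\beta'\equiv0$ modulo $j'N$, so $L\subset\Z\rho+N\Lambda$. Hence $e_{\Z\rho+N\Lambda}\xi\ne0$ for all $N$, and $\xi$ is nonzero in the stalk at $\rho$.
\end{proof}

\subsection{Shrinking a cone}
Let $\rho\in C$ be primitive. Let $\lambda$ be a linear form with $\lambda(\rho)=0$, and let $\eta\in\Lambda_\Q$ satisfy $\lambda(\eta)=1$. After rescaling both, we may assume that $\lambda$ is integral and primitive. Put
\[
\Theta_s(\beta)=\beta-(1-s)\lambda(\beta)\eta,
\]
so that $\Theta_s\Theta_{s'}=\Theta_{ss'}$. We say that the projection $\Theta_0$ is \emph{allowed} if $\Theta_0C\subset C$ and $\psi\circ\Theta_0\ge\psi$. By convexity, the same then holds for all $\Theta_s$ with $0\le s\le1$.

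\begin{prop}\label{prop:shrink}
Suppose that $\Theta_0$ is allowed. Let $\ell>1$ be an integer prime to $p$ with $(\ell-1)\eta\in\Lambda$. Then the natural map
\[
{\rm H}_*(M(\Theta_{1/\ell}C,\psi\circ\Theta_\ell))_\rho\to{\rm H}_*(M(C,\psi))_\rho
\]
is an isomorphism.
\end{prop}

\begin{proof}
Let $C^{(j)}=\Theta_{\ell^{-j}}C$, with the gauge $\psi\circ\Theta_{\ell^j}$. Let $H_j$ be the stalk of its homology, and let $\iota:H_{j+1}\to H_j$ be the natural map. Let $\theta:T\to T$ be the isogeny of degree $\ell$ which acts by $\Theta_\ell$ on $\Lambda$. The transfer $\theta_*$ maps the complex of $C^{(j)}$ to that of $C^{(j+1)}$, and the pull-back $\theta^*$ maps it back.

Write $T_N=T_{\Z\rho+N\Lambda}$. We have $\theta(T_N)\subset T_N\subset\theta(T_{\ell N})$, so both maps descend to the stalks. Moreover, $\theta_*\theta^*=\ell$, and $\theta^*\theta_*$ is the translation by the subgroup $\ker\theta\subset T_\ell$. So $\theta_*:H_j\to H_{j+1}$ is an isomorphism. It commutes with $\iota$. Put $P=\iota\theta_*$. It suffices to prove that
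\[
P^2-(\ell+1)P+\ell=0\quad\text{on }H_0,
\]
because then $P$, and hence $\iota$, is invertible.

Let $\xi$ be a class which comes from a finitely generated subcone $C'\subset C$. Choose $j$ such that $|\lambda|\le\ell^j\psi$ on $C'$. Since $\theta_*^j$ is injective, it is enough to show that
\begin{equation}\label{eqn:quadratic}
\theta_*^{j+2}\xi+\ell\,\theta_*^j\xi=(\ell+1)\,\theta_*^{j+1}\xi\quad\text{in }H_j.
\end{equation}

Choose $\omega\in\Lambda$ with $\lambda(\omega)=1$. Consider pairs $(t,t')\in T\times T$ on which the characters in $\ker\lambda$ agree. Put $p_i=t'^{\,\omega+(\ell^i-1)\eta}\,t^{-\omega}-1$. This is a polynomial of degree $\ell^i$ in $t'^\omega$, and the correspondence $\{p_i=0\}$ induces $\theta_*^i$. With $y=y_{a+1}$, let $W$ be given by
\begin{equation}\label{eqn:W}
(1-y)\,p_{j+2}\,p_j^{\ell}+y\,p_{j+1}^{\ell+1}=0 .
\end{equation}
The two products have the same leading monomial and the same constant term $\pm1$. So $W$ is finite and free over $X\times T\times\square$. Its faces give the two sides of \eqref{eqn:quadratic}. It remains to show that $\Nm(g)\in S(C^{(j)}_{a+1})$ for $g\in S(C'_a)$.

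Let $\Gamma$ be the cone generated by the points $(\Theta_s\beta,b,b')$, where $(\beta,b)$ is an exponent of $g-1$, $s\in\{\ell^{-j-2},\ell^{-j}\}$ and $b'\in\{0,\psi(\beta)\}$. Since $\Theta_0$ is allowed, we have $\Gamma\subset C^{(j)}_{a+1}$. Let $v$ be a rational linear form which is positive on $\Gamma$. Regard it as a monomial valuation which is trivial on ${\rm Frac}(R)$, and extend it to an algebraic closure. Let $t'$ be a root of \eqref{eqn:W}, and put
\[
x=v(t^\eta),\qquad x'=v(t'^\eta),\qquad h=\max(0,-v(y)).
\]
Then $v(p_i+1)=\ell^ix'-x$. If this were $>h$ for all three indices $i$, the constant term would dominate in \eqref{eqn:W}. If it were $<-h$ for all three, the leading monomial would dominate. Both are impossible. So there is an $s\in[\ell^{-j-2},\ell^{-j}]$ with $|x'/s-x|\le h$. For an exponent $(\beta,b)$ of $g-1$, we get
\[
v(t'^\beta)=v(t^{\Theta_s\beta})+\lambda(\beta)(x'-sx)\ge v(t^{\Theta_s\beta})-\psi(\beta)h.
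\]
Hence $v(t'^\beta y_1^{b_1}\cdots y_a^{b_a})$ is at least the value of $v$ at some point of $\Gamma$, and is positive.

Taking the product over all roots, we find $v(\Nm(g)-1)>0$. This holds for every $v$ which is positive on $\Gamma$. So all exponents of $\Nm(g)-1$ lie in $\Gamma$, as required.
\end{proof}

Since $\Theta_s$ fixes $\rho$, the proposition also holds for the complexes relative to $\ray\rho$. It can be applied repeatedly to a commuting family of allowed projections.

\begin{defn}
A \emph{box} is a cone of the form $\{\chi_0>0,\ \chi_i/\chi_0\in J_i\}$ in a subspace of $\Lambda_\Q$. Here $\chi_0,\chi_1,\dots$ are linear coordinates on the subspace, and the $J_i$ are closed rational intervals, possibly unbounded or reduced to a point. A gauged box is \emph{adapted} to $\rho$ if it contains $\rho$ and each projection which replaces one ratio $\chi_i/\chi_0$ by its value at $\rho$, keeping the other coordinates, is allowed.

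A gauged cone in $\Q^r\times\Q^l$ is \emph{monomial} if, for some $s,s_k\in\Q_{>0}$, it is
\[
C=\{(\beta,b)\ |\ \beta\in\Q^r_{>0},\ 0\le b_k\le s_k\psi_{\un m}(\beta)\},\qquad\psi=s\,\psi_{\un m}(\beta).
\]
\end{defn}

If $C$ is monomial, then so is $C_a$. In the next lemma, the \emph{stalk} of a cone $C$ containing $\rho$ means ${\rm H}_*(M(C/\ray\rho,\psi))_\rho$.

\begin{lem}\label{lem:box}
Let $\rho$ be primitive.
\begin{enumerate}
\item Let $C$ be a box adapted to $\rho$, and let $C'$ be its face which has $\rho$ in its relative interior. Then $C'$ and $C$ have the same stalk. Every class in it comes from any given conical neighborhood of $\rho$ in $C'$.
\item Let $\psi,\chi_1,\chi_2,\dots$ be linear coordinates on a subspace containing $\rho$, with $\psi(\rho)>0$ and $\chi_i(\rho)=0$. For $c>0$, the box $\{\psi>0,\ |\chi_i|\le c\psi\}$ has the same stalk as the half-space $\{\psi>0\}$.
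\item Let $C$ be a monomial cone containing $\rho$. There is a box in $C$, adapted to $\rho$ and independent of $s$, whose stalk surjects onto that of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion is Lemma \ref{lem:face}. A class comes from a sub-box of $C'$ whose intervals are bounded. Proposition \ref{prop:shrink} shrinks this sub-box into the given neighborhood.

(2) By Proposition \ref{prop:shrink}, the boxes for $c,\ell c,\ell^2c,\dots$ have the same stalk for a suitable $\ell$. Their union is the half-space.

(3) Choose $j$ such that $\beta_j/m_j$ is minimal at $\rho$. Put $\chi_0=\beta_j/m_j$, $x_i=\beta_i/(m_i\chi_0)$ for $i\ne j$, and $z_k=b_k/(s_k\chi_0)$. Let $\mu$ be the minimum of $1$ and the $x_i$. Then
\[
C=\{\chi_0>0,\ x_i>0,\ 0\le z_k\le\mu\},\qquad\psi=s\chi_0\mu,\qquad x_i(\rho)\ge1 .
\]
If $z_k(\rho)=1$ for some $k$, then by Lemma \ref{lem:face} we may take the face $z_k=1$. It is an adapted box, given by $x_i\ge1$ and $0\le z_{k'}\le1$ for $k'\ne k$.

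Otherwise, choose $0<c<1$ with $z_k(\rho)<c$ for all $k$. The projections which replace $x_i$ by $x_i(\rho)$ are allowed on $C$. So every class comes from the subcone where all $x_i\ge c$. On this subcone, the projections which replace $z_k$ by $z_k(\rho)$ are allowed. So every class comes from the adapted box $\{\chi_0>0,\ x_i\ge c,\ 0\le z_k\le c\}$.
\end{proof}

\section{Motivic cohomology of simplicial local rings}\label{sec:simp}

We keep the assumptions of \S\ref{sec:isog}. Our objective is to prove the following.

\begin{thm}\label{thm:pro}
For all $n\ge 0$ and $d\ge1$, there is a constant $K\ge1$, depending only on $n$ and $d$, with the following property. If $(C,\psi)$ is a box of dimension $\le d$ adapted to a primitive vector $\rho$, then
\[
{\rm H}_i(M(C/\ray\rho,\psi/K))_\rho\to{\rm H}_i(M(C/\ray\rho,\psi))_\rho
\]
is zero for $i\le n$.
\end{thm}

The proof uses a factorization of Laurent polynomials which exists only over a henselian base. So we first show that henselization does no harm.

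\subsection{Invariance under weak equivalences}
The passage from a henselization to the local ring in the next lemma is similar to an argument of Morrow \cite[\S4]{Mor}.

\begin{lem}\label{lem:lift}
Let $p>1$, and let $A$ be a local ring of a smooth $\F_p$-algebra. Let $w_0,\dots,w_a$ be part of a regular system of parameters. If elements $\xi_i\in\nu(A/w_i)$ agree in the groups $\nu(A/(w_i,w_j))$, then they lift simultaneously to $\nu(A)$.
\end{lem}

\begin{proof}
Let $w=w_0\cdots w_a$, and let $A'$ be the henselization of $A$ along $w$. By (E4), $\nu(A')$ is generated by symbols, and every unit of $A'$ is congruent to a unit of $A$ modulo $w$. So it suffices to lift to $\nu(A')$.

The functors $\Omega^q$ and $d\Omega^{q-1}$ have the required lifting property. Indeed, for a polynomial ring in which the $w_i$ are variables, this holds for any functor, by inclusion-exclusion with the retractions $w_i\mapsto0$. The ring $A'$ is ind-\'etale over such a ring, and the property is preserved by the flat base change of the subrings of $p$-th powers.

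So we can choose $\omega\in\Omega^q_{A'}$ lifting the $\xi_i$. We can also choose a representative $\sigma$ of $({\rm C}^{-1}-1)\omega$ which restricts to zero on every $A/w_i$. Such a form is a sum of terms $b\,d\log u_1\wedge\dots\wedge d\log u_q$, where $b\in wA'$ and each $u_j$ is a unit or one of the $w_i$. By Hensel's lemma, $b=c^p-c$ with $c\in wA'$. Replacing each $b$ by $c$ gives a regular form $\omega'$ which restricts to zero on every $A/w_i$ and satisfies $({\rm C}^{-1}-1)\omega'=\sigma$. Then $\omega-\omega'$ is the desired lift.
\end{proof}

\begin{prop}\label{prop:weak}
Let $B_\bullet\to B'_\bullet$ be a weak equivalence of simplicial rings whose terms are ind-smooth local $\F$-algebras. Suppose that all terms have the same residue field $\kappa$, and that all maps induce the identity on it. Then $\Tot E_q(B_\bullet)\to\Tot E_q(B'_\bullet)$ is a quasi-isomorphism.
\end{prop}

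\begin{proof}
Suppose first that $\F=\Q$. The simplicial group $GL_n(B_\bullet)$ is the union of the components of the simplicial set of matrices which lie over $GL_n(\kappa)$. So $GL(B_\bullet)\to GL(B'_\bullet)$ is a weak equivalence. Hence $|BGL(B_\bullet)^+|\to|BGL(B'_\bullet)^+|$ is a homology equivalence of connected infinite loop spaces, and therefore an equivalence. Our rings have $K_0=\Z$ and no negative $K$-groups. So the realizations of the $K$-theory spectra agree, and we conclude by (E3).

Now let $p>1$. For an $\F_p$-algebra $B$ with a map to $\kappa$, we write $\nu(B)$ for the value of $\nu$ on the localization of $B$ at the kernel. This functor commutes with filtered colimits. Let $L\nu$ be its non-abelian left derived functor, defined by polynomial resolutions. It preserves weak equivalences and commutes with filtered colimits and geometric realizations \cite[\S5.5.8]{Lu}. By (E4), it suffices to show that $L\nu(B)\simeq\nu(B)$ for ind-smooth local $B$.

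Such a ring is a filtered colimit of local rings of smooth algebras. Every smooth algebra is locally obtained from a polynomial ring by taking $c$ successive smooth hypersurface sections, for some $c$. So we may assume that $B$ is of this kind, and we use induction on $c$. The case $c=0$ is clear. Write $B=A/f$, where $A$ is obtained in $c-1$ steps. The bar construction
\[
A_a=A[w_0,\dots,w_a]/(w_0+\dots+w_a-f)
\]
is a simplicial resolution of $B$ by polynomial $A$-algebras, whose faces are given by $w_i=0$. By induction, $L\nu(B)$ is the complex $\nu(A_\bullet)$. By Lemma \ref{lem:lift}, each $\nu(A_a)$ surjects onto the matching object of the augmented simplicial group $\nu(A_\bullet)\to\nu(B)$. So this is a resolution.
\end{proof}

\subsection{A Mayer--Vietoris property}
Let $\Lambda=\Z^d\oplus\Lambda'$ with $d\ge2$, and let $\Sigma=\Q^d_{\ge0}\setminus\{0\}$. Let $\Sigma_+$, $\Sigma_-$ and $\Sigma_0$ be the subcones where $\beta_1\ge\beta_2$, $\beta_1\le\beta_2$ and $\beta_1=\beta_2$, respectively. Fix an integer $e\ge1$. If $\Sigma'$ is one of these four cones, put
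\[
\Sigma'(a)=\{(\beta,b)\in\Sigma'\times\Q^a_{\ge0}\ |\ e(b_1+\dots+b_a)\le\min(\beta_1,\beta_2)\}.
\]
Identify $\A^a$ with the algebraic simplex $\Delta^a$. The condition on $b$ bounds the total degree, so $a\mapsto G(\Sigma'(a))$ is a simplicial complex of abelian groups. Let $N(\Sigma')$ be its total complex. We form relative complexes as before.

\begin{prop}\label{prop:MV}
The map $N(\Sigma_+/\Sigma_0)\oplus N(\Sigma_-/\Sigma_0)\to N(\Sigma/\Sigma_0)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By (E1), we may assume $\Lambda'=0$. Put $\pi=t_1t_2$, $\tau=t_1\cdots t_d$ and $w_i=\pi^ey_i$. Let $A=A_a$ be the localization of $R[\pi,t_3,\dots,t_d,w_1,\dots,w_a]$ at the origin over the closed point of $X$. Let $A_+$, $A_-$ and $A_\times$ be the localizations at the origin of $A[t_1]$, $A[t_2]$ and $A[t_1,t_2]/(t_1t_2-\pi)$. The rings of the schemes $S(\Sigma'(a))^{-1}V_a$, for $\Sigma'=\Sigma_0,\Sigma_+,\Sigma_-,\Sigma$, are
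\begin{equation}\label{eqn:square}
A[1/\tau][t_1^{\pm1}],\qquad A_+[1/t_1\tau],\qquad A_-[1/t_2\tau],\qquad A_\times[1/\tau].
\end{equation}
We have to show that $\Tot E_q$ takes this square of simplicial rings to a homotopy Cartesian square.

\textbf{Step 1.} We claim that $A_a$ may be replaced by its henselization along $\pi$. By (E1), we can drop the variable $t_1$ from the first ring. Each ring in \eqref{eqn:square} is then obtained from a local ring by inverting some coordinates, and these coordinates are fixed by the simplicial maps. By (E2), it suffices to treat the quotients $B_\bullet$ of these simplicial local rings by subsets of the inverted coordinates. Let $B'_\bullet$ be the corresponding quotient formed from the henselization.

If $\pi=0$ in $B_\bullet$, then $B_\bullet=B'_\bullet$. Otherwise $\pi^e$ is a non-zero-divisor in both, and $B_\bullet/\pi^e=B'_\bullet/\pi^e$. So $\pi^e$ acts bijectively on the homology of the mapping cone of $B_\bullet\to B'_\bullet$. But $\pi^e$ is zero in $\pi_0(B_\bullet)$, since the faces of $w_1$ are $0$ and $\pi^e$. So it also acts nilpotently. Hence $B_\bullet\to B'_\bullet$ is a weak equivalence, and Proposition \ref{prop:weak} proves the claim.

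\textbf{Step 2.} Let $A$ be henselian along $\pi$. An element of $A[t_1,t_2]/(t_1t_2-\pi)$ which is a unit at the origin has the form $g=c_0+\sum_{i=1}^k(c_it_1^i+c'_it_2^i)$ with $c_0\in A^\times$. We look for a factorization $g=ug_1g_2$, where $u\in A^\times$ and $g_i\in1+t_iA[t_i]$ has degree $\le k$. This is a system of $2k+1$ equations in $2k+1$ unknowns. Modulo $\pi$ it reads $g=u(g_1+g_2-1)$, which has a solution with invertible Jacobian. So the factorization exists.

Any such $g_1$ and $g_2$ generate the unit ideal. Indeed, modulo both of them, $t_1^{-1}$ and $t_2^{-1}$ are integral over $A$. Hence so is $\pi^{-1}$, which means that an element of $1+\pi A\subset A^\times$ vanishes.

Put $Y=\Spec(A[1/\tau][t_1^{\pm1}])$. We have shown that \eqref{eqn:square} is the filtered colimit of the squares of the Zariski covers $Y=Y[1/g_1]\cup Y[1/g_2]$. We conclude by Zariski descent.
\end{proof}

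\begin{proof}[Proof of Theorem \ref{thm:pro}]
We first compare cubes and simplices. The cubical and the simplicial singular complexes of an affine space, formed with polynomial maps, are resolutions of $\Z$. By acyclic models, there are natural chain maps between them which are inverse up to a natural homotopy. The components of these maps and homotopies are finite linear combinations of polynomial maps.

Our complexes $M$ and $N$ have the same homology in degrees $\le n$ as their parts with $a\le n+2$. Choose an integer $\delta\ge n+2$ which bounds the degrees of all the polynomial maps that occur for $a\le n+3$.

We use induction on $d$. For $d=1$, we have $C=\ray\rho$ and there is nothing to prove. Let $K'$ be the constant for $d-1$, and put $K=3K'd\delta^3$. By Lemma \ref{lem:box}(1), we may assume that $\dim C=d$ and that $\rho$ lies in the relative interior of $C$. Then $\psi$ is continuous at $\rho$. By the same lemma, a given class $\xi$ of the source comes from any neighborhood of $\rho$ that we choose.

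If $\psi(\rho)>1$, choose an integral form $\lambda$ with $\lambda(\rho)=1$. Then $0<\lambda\le\psi$ near $\rho$, and $\xi$ maps to zero by Corollary \ref{cor:contract}. So we assume $\psi(\rho)\le1$.

Identify the lattice points in the span of $C$ with $\Z^d$ in such a way that $\rho=(1,\dots,1)$. Let $e$ be the least integer greater than $K'd\delta/\psi(\rho)$, so that $e\le2K'd\delta/\psi(\rho)$. Put
\[
\psi'(\beta)=\delta(\beta_1+\dots+\beta_d)/e,\qquad U=\{\psi'>0\}\subset\Q^d,\qquad U_0=U\cap\{\beta_1=\beta_2\}.
\]
The inequalities
\begin{equation}\label{eqn:ineq}
\delta^2\psi/K\le\min(\beta_1,\beta_2)/e\le\psi',\qquad K'\psi'\le\psi
\end{equation}
are strict at $\rho$. So they hold on a small box $B\subset C\cap\Sigma$ of the kind described in Lemma \ref{lem:box}(2) for the gauge $\psi'$. We lift $\xi$ to ${\rm H}_i(M(B/\ray\rho,\psi/K))$.

Let $a\le n+2$. In a function which is admitted for $(B,\psi/K)$, the coefficient of $t^\beta$ has total degree at most $\delta\psi(\beta)/K$. Each comparison map or homotopy multiplies total degrees by at most $\delta$. So, by \eqref{eqn:ineq}, the natural map factors as
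\[
{\rm H}_i(M(B/\ray\rho,\psi/K))\to{\rm H}_i(N(\Sigma/\Sigma_0))\to{\rm H}_i(M(\Sigma/\Sigma_0,\psi')).
\]
On ${\rm H}_i(N(\Sigma_\pm/\Sigma_0))$, the second map factors through ${\rm H}_i(M(\Sigma_\pm/\Sigma_0,\psi'))$, whose stalk at $\rho$ is zero by Lemma \ref{lem:face}. By Proposition \ref{prop:MV}, the image of $\xi$ in ${\rm H}_i(M(\Sigma/\Sigma_0,\psi'))_\rho$ is therefore zero. So is its image in ${\rm H}_i(M(U/U_0,\psi'))_\rho$.

Hence the image of $\xi$ in ${\rm H}_i(M(U/\ray\rho,\psi'))_\rho$ comes from $U_0$, which is an adapted box of dimension $d-1$. By induction, $\xi$ becomes zero in ${\rm H}_i(M(U/\ray\rho,K'\psi'))_\rho$. By Lemma \ref{lem:box}(2), it is already zero in ${\rm H}_i(M(B/\ray\rho,K'\psi'))_\rho$. Since $K'\psi'\le\psi$ on $B$, this finishes the proof.
\end{proof}

Combining Theorem \ref{thm:pro} with Proposition \ref{prop:stalks} and Lemma \ref{lem:box}(3), we obtain:

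\begin{cor}\label{cor:pro}
Let $(C,\psi)$ be a monomial cone, or a box with the gauge $\psi=\chi_0$, of dimension $\le d$. Then ${\rm H}_i(Q(C,\psi/K))\to{\rm H}_i(Q(C,\psi))$ is zero for $i\le n$.
\end{cor}

\section{The decomposition theorem}\label{sec:dec}

We return to integral coefficients and to an arbitrary smooth $\F$-algebra $R$.

\subsection{Decomposition into rays}
Let $(C,\psi)$ be a gauged cone, and let $0<\epsilon\le1$ be rational. For a subcone $\Gamma\subset C_a$, we define $M^+(\Gamma,\epsilon\psi)$ and $Q^+(\Gamma,\epsilon\psi)$ like $M$ and $Q$, but with $T\times\A^a$ in place of the torus $T\times\G_m^a$. By (E2), $M^+(\Gamma,\epsilon\psi)$ is naturally an iterated extension of the complexes $M$ of the intersections of $\Gamma$ with the subspaces $\{b_i=0,\ i\in I\}$, for various $q$. The same holds for $Q^+$. When $\Gamma=C_a$, these intersections are the cones $C_{a'}$ with $a'\le a$.

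The complexes $M^+(C_a,\epsilon\psi)$ form a cubical object, where $C_a$ is always formed with the gauge $\psi$. Since $\epsilon\le1$, Lemma \ref{lem:bicube} shows that the inclusion
\begin{equation}\label{eqn:resolve}
M(C,\psi)\to\Tot\bigl(a\mapsto M^+(C_a,\epsilon\psi)\bigr)
\end{equation}
is a quasi-isomorphism.

\begin{thm}\label{thm:rays}
If $(C,\psi)$ is a monomial cone, then $Q(C,\psi)$ is acyclic.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:Witt} with $\lambda=\beta_1+\dots+\beta_r$. The map induced by \eqref{eqn:Q} on homology is $\W(R)$-linear. If $f_1,\dots,f_k$ generate the unit ideal of $R$, then their Teichm\"uller lifts generate the unit ideal of each $\W_N(R)$. So, by Proposition \ref{prop:Witt}(3), we may assume that $R$ is local. Moreover, the homology groups are $\Q$-vector spaces if $p=1$, and $p$-primary torsion groups if $p>1$. So we may take coefficients in $\F$, and the results of \S\ref{sec:simp} apply.

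Call a family of complexes $P(\epsilon)$ \emph{negligible} if for each $n$ there is a $K$ such that ${\rm H}_i(P(\epsilon/K))\to{\rm H}_i(P(\epsilon))$ is zero for all $i\le n$ and all $\epsilon$. This property is preserved by shifts, extensions and direct summands.

Apply \eqref{eqn:resolve} to $C$ and to each of its rays. We find that $Q(C,\psi)$ is quasi-isomorphic to $\Tot(a\mapsto P_a(\epsilon))$, compatibly with changes of $\epsilon$. Here $P_a(\epsilon)$ is the mapping cone of
\[
\bigoplus_{\rho\in C\text{ primitive}}M^+(\ray\rho_a,\epsilon\psi)\to M^+(C_a,\epsilon\psi).
\]
Each ray of $C_a$ lies in exactly one $\ray\rho_a$. So $P_a(\epsilon)$ is also the mapping cone of $\bigoplus_\rho Q^+(\ray\rho_a,\epsilon\psi)\to Q^+(C_a,\epsilon\psi)$. The cones $C_{a'}$ are monomial, and the cones $\ray\rho_{a'}$ are boxes with $\chi_0=\epsilon\psi$. The constant in Corollary \ref{cor:pro} does not depend on $\rho$. Hence each $P_a$ is negligible.

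Fix $n$. The filtration by $a$ on ${\rm H}_n(\Tot P_\bullet(\epsilon))$ has at most $n+2$ nonzero steps. So there is a $K$ such that $\Tot P_\bullet(\epsilon/K)\to\Tot P_\bullet(\epsilon)$ is zero on the associated graded of ${\rm H}_n$, for all $\epsilon$. A composite of $n+2$ such maps is zero on ${\rm H}_n$. But these maps are quasi-isomorphisms. Hence ${\rm H}_n(Q(C,\psi))=0$.
\end{proof}

\begin{lem}\label{lem:round}
Let $\Lambda=\Z$, $C=\Q_{>0}$ and $\mu\in\Q_{>0}$. Then $M(C,\beta/\lceil\mu\rceil)\to M(C,\beta/\mu)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Put $\psi=\beta/\mu$ and $\epsilon=\mu/\lceil\mu\rceil$. By Theorem \ref{thm:rays}, $Q^+(C_a,\epsilon\psi)$ is acyclic. If $\rho=(j,b)\in C_a$ is primitive and $b\ne0$, then $j\ge\mu$, so $\epsilon\psi(\rho)\ge1$. By Corollary \ref{cor:contract}, $M^+(\ray\rho,\epsilon\psi)$ is then acyclic. Only the ray through $(1,0)$ remains. So, by homotopy invariance, the pull-back $M(C,\epsilon\psi)\to M^+(C_a,\epsilon\psi)$ is a quasi-isomorphism for every $a$.

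Hence $M(C,\epsilon\psi)$ maps quasi-isomorphically to the target of \eqref{eqn:resolve}. The identifications $\square^a\times\square^b=\square^{a+b}$ give a left inverse of \eqref{eqn:resolve}. The composite of these two maps is the map of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:modulus} and Theorems \ref{thm:compare} and \ref{thm:rays}, the sum of the inclusions
\[
\bigoplus_\alpha z^q(\ray\alpha,\psi_{\un m})\to z^q(X[r]|D_{\un m},\bullet)
\]
is a quasi-isomorphism. By Corollary \ref{cor:symbol}, pull-back along $t^\alpha$ and multiplication by the $\{t^{\beta_j}\}$ identify the summand of $\alpha$ with
\[
\bigoplus_Jz_{\Z\alpha}^{q-|J|}(\ray\alpha,\psi_{\un m})[|J|].
\]
We have $\psi_{\un m}(\alpha)=1/\mu$, where $\mu=\max_im_i/\alpha_i$ and $\lceil\mu\rceil=m(\alpha)$. By Lemmas \ref{lem:modulus} and \ref{lem:round} and Theorem \ref{thm:compare}, the inclusion of $z^{q-|J|}(X[1]|D_{m(\alpha)},\bullet)$ into $z_{\Z\alpha}^{q-|J|}(\ray\alpha,\psi_{\un m})$ is a quasi-isomorphism.
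\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:compare} and Proposition \ref{prop:Witt}, $\CH^q(X[1]|D_m,n)$ is a $\W_{m-1}(R)$-module whose formation commutes with localization. This passes to the limit, so it holds for every $R$ as in Theorem \ref{thm:main}. Hence this group equals the group of global sections of the associated Zariski sheaf. For $q=n+1$, this sheaf is $\W_{m-1}\Omega^n_X$ by the main theorem of \cite{KPw}. So (1) follows from Theorem \ref{thm:main}.

If $\un m=(1,\dots,1)$, then $m(\alpha)=1$ for all $\alpha$, and (2) follows from Corollary \ref{cor:contract}. If $R$ is a field and $q\ge n+2$, then $X[1]\times\square^{n-j}$ has no cycles of codimension $q-j$. This proves (3).
\end{proof}

Our results contradict two statements in the literature. We have used neither of them.

\begin{remk}\label{remk:Pont}
The action in \cite[Theorem 1.3]{KP} is the push-forward along the map $(s,t_1,\dots,t_r)\mapsto(st_1,\dots,st_r)$. Take $X=\Spec(k)$ and $\un m=(2,2)$, and choose $N\ge3$ with $N+1\in k^\times$. The cycle $\Gamma=\{s^{N+1}=1\}$ is zero in $\TCH^1(k,1;3)=\W_3(k)$. Its product with $Z=\{t_1t_2^N=1\}$ is $(N+1)Z$. But $Z$ is the element $1$ of the summand $\W_1(k)=k$ indexed by $\alpha=(1,N)$, so $(N+1)Z\ne0$. By taking $N$ large, we see that this action does not factor through any $\W_m(k)$. Proposition \ref{prop:Witt}(2) shows that the full ring $\W(R)$ does act.
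\end{remk}

\begin{remk}\label{remk:codim1}
The arXiv version of \cite[Theorem 1.4]{KPv} asserts that $\CH^1(\A^r|D_{(1,\dots,1)},1)\ne0$ for $r\ge2$. One can check directly that this group vanishes. A factor of an element of $S(C_a)$, normalized to have constant term $1$, lies in $S(C_a)$, as one sees from the Newton polytopes. So a class is the divisor of $g'/g$ with $g,g'\in S(C_1)$. Modulo degenerate cycles, we may assume that $g=g'$ on both faces. Then every $t^\beta$ which occurs in $g'-g$ has $\psi_{\un m}(\beta)\ge2$, so $g+y_2(g'-g)\in S(C_2)$. Up to sign, the divisor of $(g+y_2(g'-g))/g$ has the given class as its boundary.
\end{remk}

\subsection{\'Etale descent}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Write $X'=\Spec(R')$, and let $H$ and $H'$ be the groups of $X$ and $X'$. By Theorem \ref{thm:compare} and Proposition \ref{prop:Witt} with $\lambda=\beta_1+\dots+\beta_r$, they are modules over $\W(R)$ and $\W(R')$. The group $G$ acts semilinearly on $H'$. The transpose of $f$ is a finite correspondence, and it induces a map $f_*:H'\to H$. Composing correspondences, we find
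\[
f^*f_*=\sum_{\sigma\in G}\sigma^*,\qquad f_*(w\cdot f^*\xi)=\Nm(w)\cdot\xi ,
\]
where $\Nm:1+xR'[[x]]\to1+xR[[x]]$ is the norm.

The trace $R'\to R$ is surjective. So the norm is surjective, by successive approximation. Choose $w\in\W(R')$ whose norm is the identity element $1-x$ of $\W(R)$. Then $\sum_\sigma\sigma(w)=1$ in $\W(R')$. The two formulas show that $\eta\mapsto f_*(w\eta)$ is inverse to $f^*:H\to{\rm H}^0(G,H')$. Finally, the identity of $H'$ is the sum of the $G$-conjugates of the endomorphism $w$. So $H'$ is a direct summand of an induced module, and its higher cohomology vanishes.
\end{proof}

\end{document}
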